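\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title[Convex bodies and gaps of value semigroups]{Convex bodies and gaps of value semigroups on affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Kushnirenko's theorem expresses the number of roots of a generic system of Laurent polynomials as the volume of a polytope. Kaveh and Khovanskii \cite{KK1} extended it to arbitrary varieties, with a convex body in place of the polytope. Their theorem compares a semigroup with the cone over this body in the limit of large degrees. In this paper we compare them in every degree. The error is bounded independently of the valuation, and its leading term is the best possible one, except in one range of the parameters.

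Let $X$ be an irreducible (quasi) affine complex variety of dimension $n\ge1$, and let $v$ be a faithful $\Z^n$-valued valuation on $\C(X)$. Let $L\ni 1$ be a space of regular functions of dimension $N+1>n+1$. Assume that the natural map $X\to\PP(L^*)$ has finite degree $p(L)$ onto its image, and let $d$ be the degree of the image. Put $G_k=v(L^k\setminus\{0\})$. These sets generate a subgroup $T\subset\Z^n$ of finite index $\ind(L)$. The Newton convex body $\Delta$ is the closed convex hull of the sets $G_k/k$. The main theorem of \cite{KK1} says that the number of solutions of a generic system of $n$ equations from $L$ is
\begin{equation}\label{KK}
[L,\dots,L]=n!\,V_n(\Delta)\,p(L)/\ind(L).
\end{equation}
Behind this formula is the fact that the {\it gaps}, that is, the points of $T\cap k\Delta$ missing from $G_k$, lie at distance $o(k)$ from the boundary of $k\Delta$.

Our main theorem (Theorem \ref{main}) gives a number $c$ and a vector $w$ such that
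\begin{equation}\label{sandwich}
T\cap\bigl(w+(k-c)\Delta^\circ\bigr)\ \subset\ G_k\ \subset\ T\cap k\Delta
\qquad\text{for all }k>c,
\end{equation}
where $\Delta^\circ$ is the interior of $\Delta$. Counting points as $k\to\infty$ gives back \eqref{KK}. Put $t=\lfloor N/(n+1)\rfloor$. If $t\ne2,3$, one can take
\[
c=\frac dt+O(n^6),
\]
with an absolute implied constant. On the other hand, for every possible triple $(n,N,d)$ there is an example in which $c\ge d/t-2n-2$. Thus the optimal $c$ is found up to an additive term depending only on the dimension. Nothing is assumed about singularities, completeness of the linear system, finite generation of the semigroup, or the size of $d$. In terms of $n$ and $d$ alone, the optimal value is exactly $d-n-2$.

For $t=2,3$ we prove the estimate with $(N-n)/(n+1)$ in place of $t$. This is again optimal if $n+1$ divides $N+1$. For the other $N$ in this range the coefficient of $d$ is determined only up to a factor smaller than $2$. We do not claim that $n^6$ is the true order of the additive term.

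Let us compare this with earlier work. The bodies $\Delta$ go back to Okounkov \cite{Ok}, and their general theory was developed in \cite{KK1,KK2,LM}, where the approximation theorems come with no rate. Jin, Rubinstein and Tian \cite{JRT} began a quantitative study of gaps for complete linear series. Rates $O(1/k)$ for thresholds and vanishing orders are proved in \cite{BJ,JRT,Peng}, with constants depending on the variety and the line bundle. If $L$ is spanned by monomials, $G_k$ is the $k$-fold sum of a finite set. In this case Khovanskii \cite{Kh2} proved that the gaps stay within a bounded distance of the boundary, and effective results are in \cite{GSW1,GSW2}. For sets of integers, bounds of order $d/N$ are due to S\'ark\"ozy \cite{Sar} and, in sharp form, to Lev \cite{Lev}. Our theorem extends bounds of this kind to all dimensions, varieties and faithful valuations. We know of no earlier determination of the coefficient of $d$ for $n\ge2$, even for monomials.

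The proof consists in finding one rational multiplier of low degree which turns all adjoint forms into elements of the spaces $L^k$. Projection to a hypersurface gives the classical multiplier of degree $d-n-2$ (see \cite{KP} for related uses of double point divisors). To reach $d/t$ we follow the strategy of Castelnuovo theory \cite{Harris}: either the Hilbert function of the image of $X$ grows quickly, or this image is a divisor on a variety of small degree. The study of spaces with a small square as an analogue of Freiman's theory is due to Bachoc, Couvreur and Z\'emor \cite{BCZ,CZ}. For curves, Tan\i sal\i\ and Wessel \cite{TW} study the related problem of finding large Riemann--Roch spaces inside $L^2$.

The paper is arranged as follows. Section \ref{sec-hilb} contains the results on Hilbert functions. In Section \ref{sec-mult} we construct the multiplier. Valuations enter only in Section \ref{sec-main}, where we prove the main theorem and its sharpness. In Section \ref{sec-appl} we show that the body in \eqref{KK} can be replaced by a polytope computed in one explicit degree, and we state the result for sums of finite sets.

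\section{Hilbert functions and linear sections}\label{sec-hilb}
\subsection{Preliminaries on general linear sections}
In Sections \ref{sec-hilb} and \ref{sec-mult}, $Y\subset\PP^N$ is an irreducible complex projective variety not contained in a hyperplane. It has dimension $n\ge1$, codimension $e=N-n\ge1$ and degree $d$. Let $R_k=R_k(Y)$ be the degree $k$ part of its homogeneous coordinate ring, and put $h_Y(k)=\dim R_k$.

A general linear subspace of codimension $n$ meets $Y$ in a set $\Gamma$ of $d$ points. Let $\gamma(k)$ be the dimension of the restriction of $R_k$ to $\Gamma$, and let $r(Y)$ be the smallest $k$ with $\gamma(k)=d$.

\begin{Th}[Castelnuovo, Harris {\cite[Chapter 3]{Harris}}]\label{cast}
We have $\gamma(1)=e+1$ and $\gamma(j+k)\ge\min\{d,\ \gamma(j)+\gamma(k)-1\}$.
\end{Th}

In particular $d\ge e+1$, and for every $k\ge1$
\begin{equation}\label{r}
r(Y)\le k\left\lceil\frac{d-1}{\gamma(k)-1}\right\rceil .
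\end{equation}

\begin{Prop}\label{hilb}
1) For every $k$ we have $h_Y(k)\le\gamma(k)\binom{k+n}{n}$.

2) If $k\ge\rho\ge r(Y)$, then $h_Y(k)\ge d\binom{k-\rho+n}{n}$.

3) If $d>ke$, then $h_Y(k)\ge e\binom{k+n}{n+1}$.
\end{Prop}
\begin{proof}
Write $\Gamma=\pi^{-1}(o)$, where $\pi:Y\to\PP^n$ is a general linear projection and $o$ is a general point. Near $o$ the map $\pi$ is an unramified covering, and $R_k$ generates a subbundle of rank $\gamma(k)$ in the rank $d$ bundle $\pi_*\OO_Y(k)$.

The norm of a non-zero $f\in R_k$ is a non-zero form of degree $kd$ on $\PP^n$. So $f$ cannot vanish to order greater than $k$ at all points of $\Gamma$. Hence $R_k$ embeds in the space of $k$-jets at $o$ of sections of the subbundle. This proves 1).

Choose homogeneous elements $u_1,\dots,u_d$ which give a basis of the fiber at $o$, so that exactly $\gamma(j)$ of them have degree at most $j$, for every $j$. They are linearly independent over the coordinate ring of $\PP^n$. Counting the dimension of the free module they generate, we get
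\[
h_Y(k)\ge\sum_{j=0}^k\gamma(j)\binom{k-j+n-1}{n-1}.
\]
For 2) use $\gamma(j)=d$ for $j\ge\rho$. For 3) use $\gamma(j)\ge je$ for $j\le k$, which follows from Theorem \ref{cast}.
\end{proof}

\subsection{Relations between general elements}
The next lemma is a form of a standard fact about linear spaces of matrices of bounded rank (see \cite{Fl}).

\begin{Lem}\label{generic}
Let $A\times B\to M$ be a bilinear map of finite dimensional spaces, written as a product, and let $q=(q_1,\dots,q_s)\in B^s$ be general. If $\sum\theta_iq_i=0$ with $\theta_i\in A$, then $\theta_iB\subset Aq_1+\dots+Aq_s$ for every $i$.
\end{Lem}
\begin{proof}
The map $A^s\to M$ defined by $q$ has constant rank as $q$ varies near a general point, so its kernels form a vector bundle. Take $w\in B$ and replace $q_i$ by $q_i+\varepsilon w$. The given relation extends to a relation with coefficients $\theta_j(\varepsilon)$ holomorphic in $\varepsilon$. Differentiating at $\varepsilon=0$ gives $\theta_iw=-\sum_j\theta_j'(0)q_j$.
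\end{proof}

\subsection{Linear sections of varieties lying on many quadrics}
In this subsection we assume that $h_Y(2)\le\sigma(N+1)$ for a real number $\sigma$.

\begin{Lem}\label{quadrics}
Let $p\in Y$ be a general point. In any affine chart containing $p$ there are affine coordinates $z_1,\dots,z_N$ centered at $p$, a number $m\le4\sigma+4$, and polynomials $\ell_{il}$ of degree at most $1$, such that the polynomials
\[
f_i=z_i-\sum_{l\le m}z_l\,\ell_{il}(z),\qquad m<i\le N,
\]
vanish on $Y$.
\end{Lem}
\begin{proof}
Put $j=\lceil(N+1)/2\rceil$ and $s=\lfloor2\sigma\rfloor+1$. For a tuple $\mathbf p=(p_1,\dots,p_j)$ of linearly independent points of $Y$, let $I_{\mathbf p}\subset R_1$ be the space of linear forms vanishing at these points. Take a general $q\in (I_{\mathbf p})^{\oplus s}$. The kernel of the map $R_1^{\oplus s}\to R_2$ defined by $q$ has codimension at most $\sigma(N+1)<sj$. So it is not contained in $(I_{\mathbf p})^{\oplus s}$. By Lemma \ref{generic} there are $\theta\in R_1$ and an index $i$ with
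\begin{equation}\label{cover}
\theta(p_i)\ne0,\qquad \theta I_{\mathbf p}\subset R_1q_1+\dots+R_1q_s .
\end{equation}

For fixed $i$, the tuples $\mathbf p$ admitting $\theta$ and $q\in (I_{\mathbf p})^{\oplus s}$ with \eqref{cover} form a constructible subset of $Y^j$. These $j$ subsets are permuted by the symmetric group and their union is dense. Hence each of them contains a dense open set.

For general $p$ we can therefore find two tuples $\mathbf p$, $\mathbf p'$ with first point $p$ which satisfy \eqref{cover} with $i=1$, with data $(\theta,q)$ and $(\theta',q')$. Since $2j-1\le N+1$, we may take the $2j-1$ points involved to be linearly independent. Then $I_{\mathbf p}+I_{\mathbf p'}$ is the space of all linear forms vanishing at $p$.

Pass to the affine chart. Let $z_1,\dots,z_m$ be a basis of the span of $\theta-\theta(p)$, $\theta'-\theta'(p)$ and all the $q_l,q'_l$, and complete it to a coordinate system. We have $m\le2s+2\le4\sigma+4$. By \eqref{cover}, for $w\in I_{\mathbf p}$ the function $\theta(p)w$ agrees on $Y$ with a polynomial $\sum_{l\le m}z_l\ell_l$, where $\deg\ell_l\le1$. The same holds for $I_{\mathbf p'}$, and the lemma follows.
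\end{proof}

\begin{Prop}\label{isolated}
Let $k\ge2$. If $Y$ is an irreducible component of the intersection of all hypersurfaces of degree $k$ containing it, then $r(Y)\le(4\sigma+4)k$.
\end{Prop}
\begin{proof}
We may assume that each point of $\Gamma$ satisfies Lemma \ref{quadrics} and lies on no other component of the intersection. Fix $p\in\Gamma$ and an affine chart containing $\Gamma$, and use the notation of the lemma. It is enough to find a polynomial of degree at most $mk$ which vanishes on $\Gamma\setminus\{p\}$ but not at $p$.

Near $p=0$ the equations $f_{m+1}=\dots=f_N=0$ define a smooth variety of dimension $m$. The point $p$ is an isolated common zero of the polynomials of degree at most $k$ vanishing on $\Gamma$. Let $f_1,\dots,f_m$ be general polynomials of this kind. Then $p$ is an isolated zero of the system $f_1=\dots=f_N=0$. Write
\[
f_i(z)-f_i(y)=\sum_j g_{ij}(z,y)(z_j-y_j),
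\]
where $\deg g_{ij}\le k-1$ for $i\le m$ and $\deg g_{ij}\le1$ for $i>m$. For $i>m$ we have $f_i=b_i+\sum_{j>m}a_{ij}z_j$, with $a_{ij}$ and $b_i$ depending only on the first $m$ variables. So we can choose $g_{ij}=a_{ij}(y)$ for $i,j>m$, and these entries do not depend on $z$. The determinant $B(z,y)=\det(g_{ij})$ then has degree at most $m(k-1)+m=mk$ in $z$.

Let $Q$ be the quotient of the local ring at $y=0$ by $f_1(y),\dots,f_N(y)$. If $p'\in\Gamma\setminus\{p\}$, then $\sum_jg_{ij}(p',y)(p'_j-y_j)=0$ in $Q$ for all $i$. One of the elements $p'_j-y_j$ is invertible, so $B(p',y)=0$ in $Q$ by Cramer's rule.

On the other hand $f_i(y)=\sum_jg_{ij}(0,y)y_j$. By the transformation law for local residues \cite[Chapter 5]{GH}, the residue of $B(0,y)\,dy/(f_1\cdots f_N)$ at the origin is $1$. The residue vanishes on the ideal $(f_1,\dots,f_N)$, so it defines a linear functional $\lambda$ on $Q$. The polynomial $z\mapsto\lambda(B(z,\cdot))$ has the required properties.
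\end{proof}

\section{Adjoint forms and their multipliers}\label{sec-mult}
\subsection{Preliminaries on adjoint forms}
We will use the following theorem several times (see \cite[Section 9.1]{Laz}).

\begin{Th}[Kawamata--Viehweg]\label{KV}
Let $Z$ be a smooth projective variety and $A$ a nef and big $\Q$-divisor whose fractional part has simple normal crossing support. Then $H^i(Z,K_Z+\lceil A\rceil)=0$ for $i>0$. If $A$ is integral, then dually $H^i(Z,-A)=0$ for $i<\dim Z$.
\end{Th}

Let $\tilde Y\to Y$ be a resolution of singularities and let $H$ be the pull-back of the hyperplane class. The space of {\it adjoint forms of degree $k$} is
\[
\Omega_k=\Omega_k(Y)=H^0(\tilde Y,K_{\tilde Y}+kH).
\]
It does not depend on the resolution.

\begin{Def}
A {\it multiplier of degree $c\in\Z$} is a non-zero rational section $\theta$ of $cH-K_{\tilde Y}$ such that $\theta\,\Omega_k\subset R_{k+c}$ for all $k\ge1$. We denote the smallest degree of a multiplier by $c(Y)$.
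\end{Def}

The facts below are classical.

\begin{Prop}\label{adj}
1) $c(Y)\le d-n-2$.

2) $\Omega_{k+1}=R_1\Omega_k$ for $k\ge n+1$.

3) $\dim\Omega_{a+n+1}\le d\binom{a+r(Y)+n}{n}$ for $a\ge0$.
\end{Prop}
\begin{proof}
1) A general projection maps $Y$ birationally onto a hypersurface $Y'\subset\PP^{n+1}$ of degree $d$. The direct image of $\omega_{\tilde Y}$ embeds in the dualizing sheaf $\OO_{Y'}(d-n-2)$, and $H^0(\OO_{Y'}(j))=R_j(Y')\subset R_j(Y)$ for all $j$.

2) Twist the Koszul complex of $n+1$ general linear forms on $\tilde Y$ by $K_{\tilde Y}+(k+1)H$. By Theorem \ref{KV} no term has higher cohomology, so the complex of global sections is exact.

3) Let $\pi:\tilde Y\to\PP^n$ be given by a general projection, and let $u_1,\dots,u_d\in R_{r(Y)}$ be independent on a general fiber. The traces $\operatorname{Tr}_\pi(u_i\eta)$ of a form $\eta\in\Omega_{a+n+1}$ are sections of $\omega_{\PP^n}(a+r(Y)+n+1)=\OO(a+r(Y))$. They determine $\eta$ because the trace pairing is non-degenerate.
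\end{proof}

\subsection{An estimate in terms of a linear section}
The next theorem already gives the correct order of $c(Y)$ when $e>n$ and $d/e$ is large.

\begin{Th}\label{square}
We have $c(Y)\le(6n+2)\,r(Y)$.
\end{Th}
\begin{proof}
Put $r=r(Y)$ and $a=(3n+1)r$. By Propositions \ref{hilb} and \ref{adj},
\[
\frac{\dim\Omega_{a+n+1}}{\dim R_a}\le\prod_{i=1}^n\frac{a+r+i}{a-r+i}<\Bigl(1+\frac2{3n}\Bigr)^n<2.
\]
So two general forms $q_1,q_2\in\Omega_{n+1}$ satisfy a relation $\theta_1q_1+\theta_2q_2=0$ with non-zero $\theta_1,\theta_2\in R_a$. Lemma \ref{generic} gives $\theta_1\Omega_{n+1}\subset R_aq_1+R_aq_2$. Multiplying by $\theta_1/q_2$ we obtain
\[
(\theta_1^2/q_2)\,\Omega_{n+1}\subset R_a\theta_2+R_a\theta_1\subset R_{2a}.
\]
Take a non-zero $x\in R_1$ and put $\theta=x^{n+1}\theta_1^2/q_2$. Then $\theta\,\Omega_k\subset R_{k+2a}$ for all $k\ge1$. For $k\le n+1$ this follows from $x^{n+1-k}\Omega_k\subset\Omega_{n+1}$, and for larger $k$ from part 2) of Proposition \ref{adj}.
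\end{proof}

\subsection{Multipliers of a divisor}
Suppose that $Y$ lies on an irreducible variety $W\subsetneq\PP^N$ of dimension $n+1$ and degree $D$. Let $\tilde W$ be a resolution of $W$.

\begin{Prop}\label{divisor}
Assume that $b\ge c(W)+n+2$ and $d>bD$. Then $W$ is smooth at a general point of $Y$. If a non-zero section $\psi\in H^0(\tilde W,mH)$ vanishes along $Y$ to order $\mu\ge1$, then $c(Y)\le m+\mu b$.
\end{Prop}
\begin{proof}
Let $\theta$ be a multiplier of $W$ of degree $c(W)$. Given sections $g_0,\dots,g_{n+1}$ of $m_0H,\dots,m_{n+1}H$ on $\tilde W$, their Jacobian $J(g_0,\dots,g_{n+1})$ is an adjoint form of degree $\sum m_i$. Locally it is the determinant with rows $(m_ig_i,\partial_1g_i,\dots,\partial_{n+1}g_i)$.

Let $x_0,\dots,x_{n+1}$ be general linear forms, let $\eta_0$ be their Jacobian, and put $f=\theta\eta_0$. This is a non-zero element of degree at most $b$ in the coordinate ring of $W$. Since $d>bD$, it does not vanish identically on $Y$, by B\'ezout's theorem. By the definition of a multiplier, $f\cdot H^0(\tilde W,jH)$ lies in the coordinate ring for all $j\ge0$. So $W$ is normal where $f\ne0$, and hence smooth at a general point of $Y$. The form $\eta_0$ does not vanish at such a point. It follows that $\theta$ has order $0$ along $Y$.

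Suppose $\mu\ge2$. The functions $x_1/x_0,\dots,x_n/x_0$ are local coordinates at a general point of $Y$, so $J(x_0,\dots,x_n,\psi)$ has order $\mu-1$ along $Y$. Its product with $\theta$ is a section of $(m+n+1+c(W))H$ of the same order. After $\mu-1$ such steps we have a section $\psi'$ of $m'H$ of order exactly $1$ along $Y$, with $m'\le m+(\mu-1)b$.

Choose $\tilde W$ so that the strict transform $\tilde Y$ of $Y$ is smooth. Regard $\theta\psi'$ as a rational section of $(m'+c(W))H-(K_{\tilde W}+\tilde Y)$. As such it has order $0$ along $\tilde Y$. By adjunction it restricts to a non-zero rational section $\theta'$ of $(m'+c(W))H-K_{\tilde Y}$.

Let $\eta\in\Omega_k(Y)$ with $k\ge1$. Since $H^1(K_{\tilde W}+kH)=0$, the form $\eta$ extends to a section $\tilde\eta$ of $K_{\tilde W}+\tilde Y+kH$. Then $\psi'\tilde\eta\in\Omega_{k+m'}(W)$, so $\theta\psi'\tilde\eta$ belongs to the coordinate ring of $W$. Its restriction to $Y$ is $\theta'\eta$. Thus $\theta'$ is a multiplier of degree $m'+c(W)\le m+\mu b$.
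\end{proof}

A section $\psi$ is supplied by a count of dimensions, similar to the one in Siu's criterion for bigness \cite[Section 2.2]{Laz}.

\begin{Lem}\label{count}
Let $\rho\ge r(W)$ be an integer and $m=\lfloor(n+1)d/D\rfloor+(n+1)\rho$. Then some non-zero element of $R_m(W)$ vanishes on $Y$.
\end{Lem}
\begin{proof}
By Proposition \ref{hilb},
\begin{align*}
h_W(m)&\ge D\binom{m+n+1}{n+1}\prod_{i=1}^{n+1}\Bigl(1-\frac\rho{m+i}\Bigr)\\
&\ge D\,\frac{m+1-(n+1)\rho}{n+1}\binom{m+n}{n}>d\binom{m+n}n\ge h_Y(m).\qedhere
\end{align*}
\end{proof}

\subsection{Divisors on varieties of small degree}
Put $t=\lfloor N/(n+1)\rfloor$. If $D<(n+1)t$, Lemma \ref{count} is not strong enough for us, and we use the geometry of $W$ instead.

\begin{Th}[Hartshorne \cite{Hart}, see also {\cite[Section 2]{CD}}]\label{hart}
Let $C$ be a smooth irreducible curve of genus $g\ge1$ on a smooth projective surface $S$, with $C^2>4g+5$. Then there is a birational map from $S$ to a ruled surface which is an isomorphism near $C$ and takes $C$ to a section.
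\end{Th}

\begin{Lem}\label{scroll}
Assume that $t\ge4$ and $D<(n+1)t$. Then there are a $\PP^n$-bundle $\phi:P\to B$ over a smooth curve of genus less than $n$, and a birational morphism $P\to W$ which embeds the fibers as linear subspaces.
\end{Lem}
\begin{proof}
Put $s=n+1$. Let $C\subset S\subset\tilde W$ be the curve and the surface cut out by general hyperplanes. They are smooth and irreducible, and $C^2=D$ on $S$. Let $g$ be the genus of $C$. We have
\[
h^0(C,H)\ge N-s+2\ge(t-1)s+2>D/2+1.
\]
By Clifford's theorem $H|_C$ is non-special. Riemann--Roch then gives $g\le D-(t-1)s-1<n$. Since $t\ge4$, we have $3D\le3ts-3\le4(t-1)s-3$. Therefore $D\ge4g+7$.

Let $g=0$. By Theorem \ref{KV}, $H^1(\OO)$ restricts injectively at each step from $\tilde W$ down to $C$, so it vanishes at each step. Hence $h^0(\tilde W,H)=D+s$, and $|H|$ maps $\tilde W$ birationally onto a variety of minimal degree $D\ge7$. By the del Pezzo--Bertini classification \cite{EH} this is a rational normal scroll, possibly a cone. It is the birational image of a projective bundle over $\PP^1$, and it projects birationally onto $W$.

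Let $g\ge1$. By Theorem \ref{hart}, $S$ is ruled with section $C$, so $h^1(\OO_S)=g$ and $h^2(\OO_S)=0$. By Theorem \ref{KV}, restriction from $\tilde W$ to $S$ is bijective on $H^1(\OO)$ and injective on $H^2(\OO)$. Thus $\tilde W$ has non-zero holomorphic $1$-forms and no non-zero holomorphic $2$-forms, so its Albanese image is a curve.

Let $\tilde W\to B$ be the Stein factorization of the Albanese map, and let $F$ be a general fiber. The genus of $B$ lies between $1$ and $g$, so the fibers of the ruling of $S$ are mapped to points. The curve $F\cap S$ is irreducible by Bertini's theorem, and hence it is a fiber of the ruling. This gives $F\cdot H^n=F\cdot C=1$. So the image of $F$ is an $n$-dimensional linear subspace. These subspaces define a morphism from $B$ to a Grassmannian, and we take $P$ to be the pull-back of the universal family.
\end{proof}

\begin{Prop}\label{small}
Assume that $t\ge4$, that $D<(n+1)t$, and that $W$ is smooth at a general point of $Y$. Then for some $m\le d/t+n$ a non-zero section of $mH$ on $\tilde W$ vanishes along $Y$.
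\end{Prop}
\begin{proof}
We may take $\tilde W=P$ from Lemma \ref{scroll}. The strict transform $Y'$ of $Y$ is linearly equivalent to $\alpha H+\phi^*\beta$, where $\alpha\ge0$ and $d=\alpha D+\deg\beta$.

Since $(n+1)t\le N$, some hyperplane contains $t$ fibers. So $H\sim\phi^*\delta+E$ with $\deg\delta=t$ and $E$ effective. In particular $D\ge t$. The variety $Y$ lies in no hyperplane, so $Y'$ is not a component of $E$, and
\[
0\le Y'\cdot E\cdot H^{n-1}=d-t\alpha .
\]
Let $g(B)$ be the genus of $B$ and put $m=\lceil(d+g(B))/t\rceil$. Then $\alpha\le m\le d/t+n$, and
\[
mH-Y'\sim(m-\alpha)E+\phi^*\bigl((m-\alpha)\delta-\beta\bigr).
\]
The divisor $(m-\alpha)\delta-\beta$ has degree $mt-d+\alpha(D-t)\ge g(B)$. Hence it is linearly equivalent to an effective divisor.
\end{proof}

\subsection{The estimate of the degree of a multiplier}
We have $e/(n+1)\le t\le N/(n+1)$. Define
\begin{equation}\label{tau}
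\tau=\begin{cases}t&\text{if }t\ne2,3,\\ e/(n+1)&\text{if }t=2,3,\end{cases}
\end{equation}
and put
\[
k_0=12(n+1)(n+2),\qquad b=(6n+8)k_0+n+2,\qquad C_n=(6n+2)\,b\,k_0 .
\]
Thus $C_n=O(n^6)$.

\begin{Th}\label{multiplier}
We have $c(Y)\le d/\tau+C_n$.
\end{Th}
\begin{proof}
If $t=1$, use part 1) of Proposition \ref{adj}. So let $t\ge2$. Then $e\ge n+2$, and hence $e-1\ge N/2$.

1) Suppose that $\gamma(k)>6kN$ for $k=2$ or for $k=k_0$. By \eqref{r} we have $r(Y)\le d/(6N)+k_0$. Theorem \ref{square} gives $c(Y)\le(n+1)d/N+C_n$, which is enough. So by Proposition \ref{hilb} we may assume that
\begin{equation}\label{slow}
h_Y(2)\le\frac{k_0}2\,N,\qquad h_Y(k_0)\le6k_0N\binom{k_0+n}{n}.
\end{equation}

2) Let $Z$ be the intersection of all hypersurfaces of degree $k_0$ containing $Y$. If $Y$ is a component of $Z$, Proposition \ref{isolated} with $\sigma=k_0/2$ gives $r(Y)\le(2k_0+4)k_0\le bk_0$. Then $c(Y)\le C_n$ by Theorem \ref{square}.

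3) Otherwise there is an irreducible variety $W$ of dimension $n+1$ with $Y\subset W\subset Z$. It has codimension $e-1$, its degree $D$ is at least $e$, and $h_W(k_0)=h_Y(k_0)$. If $D>k_0(e-1)$, then part 3) of Proposition \ref{hilb}, applied to $W$, gives
\[
h_W(k_0)\ge\frac N2\cdot\frac{k_0(k_0+n+1)}{(n+1)(n+2)}\binom{k_0+n}{n}>6k_0N\binom{k_0+n}{n},
\]
contrary to \eqref{slow}. So $D\le k_0(e-1)$. By \eqref{r} with $k=1$ we get $r(W)\le k_0$, and Theorem \ref{square} gives $c(W)+n+2\le b$.

If $d\le bD$, then $r(Y)\le bk_0$ by \eqref{r}, and again $c(Y)\le C_n$. So we may assume that $d>bD$, and Proposition \ref{divisor} applies.

4) Let $m$ be the smallest number for which a non-zero section of $mH$ on $\tilde W$ vanishes along $Y$, and let $\mu$ be its order along $Y$. By Lemma \ref{count},
\[
m\le(n+1)d/D+(n+1)k_0 .
\]
Comparing degrees gives $\mu d\le mD$. Since $d>(n+1)k_0D$, it follows that $\mu\le n+2$. Thus $c(Y)\le m+(n+2)b$.

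If $t=2,3$, or if $D\ge(n+1)t$, then $(n+1)/D\le1/\tau$, so $m\le d/\tau+(n+1)k_0$. In the remaining case the same inequality follows from Proposition \ref{small}. Finally, $(n+1)k_0+(n+2)b\le C_n$.
\end{proof}

\section{Gaps of the value semigroup and main theorem}\label{sec-main}
\subsection{Values of adjoint forms}
We return to the setting of the introduction. The group $\Z^n$ carries any total order compatible with addition, and $v:\C(X)^*\to\Z^n$ is a surjective valuation trivial on $\C$. Let $L$ be a space of regular functions without common zeros, with $\dim L=N+1>n+1$ and $[L,\dots,L]\ne0$. Dividing $L$ by one of its elements and shrinking $X$ only translates the sets $G_k$ and $\Delta$. So we assume that $1\in L$.

Let $Y\subset\PP(L^*)$ be the closure of the image of $X$, and let $d$ be its degree. Then
\[
R_k(Y)=L^k,\qquad T=v(\C(Y)^*),\qquad [L,\dots,L]=p(L)\,d .
\]
Choose $x_1,\dots,x_n\in\C(Y)$ whose values form a basis of $T$. On a resolution $\tilde Y$, let $K$ be the divisor of the form $dx_1\wedge\dots\wedge dx_n/(x_1\cdots x_n)$, and let $H$ be the divisor of poles of $L$. We identify $\Omega_k$ with the space of functions $f\in\C(Y)$ such that $\dv f+K+kH\ge0$. This space is independent of $\tilde Y$.

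The correspondence between interior lattice points and differential forms goes back to Khovanskii's genus formula \cite{Kh1}. The vanishing argument below is of a standard kind; compare the use of Newton--Okounkov bodies to separate jets of adjoint bundles in \cite{KL}.

\begin{Prop}\label{interior}
For every $k\ge1$ we have $T\cap k\Delta^\circ\subset v(\Omega_k\setminus\{0\})$.
\end{Prop}
\begin{proof}
Let $a\in T\cap k\Delta^\circ$. Choose $M$ and finitely many $f_i\in L^M$ such that $a/k$ is an interior point of the convex hull of the $v(f_i)/M$. By Kodaira's lemma and resolution of singularities, we can choose $\tilde Y$ and an effective $\Q$-divisor $E$ so that $H-E$ is ample, and so that $H$, $E$, $\dv x_i$ and $\dv f_i$ are all supported on one simple normal crossing divisor.

Let $\xi$ be the center of $v$ on $\tilde Y$. Let $E_j$ be the components of this divisor through $\xi$, and let $z_j$ be their local equations. Each $x_i$ is a monomial in the $z_j$ times a unit at $\xi$, and units have value $0$. So the $v(z_j)$ generate $T$. It follows that there are exactly $n$ components $E_j$, that $\xi$ is a closed point, and that the $v(z_j)$ form a basis of $T$. We use this basis for coordinates. The matrix of exponents of the $x_i$ is unimodular, so $K=-\sum E_j$ near $\xi$.

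Let $u$ be the vector of coefficients of $H-E$ along the $E_j$. For a small rational $\delta>0$ there are rational numbers $\lambda_i\ge0$ with
\[
M\sum\lambda_i=k-\delta,\qquad\sum\lambda_iv(f_i)=a+\delta u .
\]
The $\Q$-divisor $A=\delta(H-E)-\sum\lambda_i\dv f_i$ is ample, and its coefficient along $E_j$ is the integer $-a_j$. Moreover
\[
kH-A=\delta E+\sum\lambda_i(\dv f_i+MH)\ge0 .
\]
Let $h_j$ be the coefficient of $H$ along $E_j$. The $j$-th coordinates of all the points $v(f_i)/M$ are at least $-h_j$, so $a_j/k>-h_j$. Thus the coefficient of $kH-A$ along $E_j$ is a positive integer. We conclude that
\begin{equation}\label{round}
\lceil A\rceil+E_1+\dots+E_n\le kH .
\end{equation}

Put $F=K+\lceil A\rceil+\sum E_j$. Twist by $F$ the Koszul resolution of the finite reduced scheme $E_1\cap\dots\cap E_n$. Its terms are sums of the line bundles
\[
K+\lceil A\rceil+\sum_{j\in J}E_j=K+\Bigl\lceil A+\varepsilon\sum_{j\in J}E_j\Bigr\rceil,\qquad J\subset\{1,\dots,n\},
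\]
where $\varepsilon>0$ is small. By Theorem \ref{KV} these have no higher cohomology. So every section of $F$ on $E_1\cap\dots\cap E_n$ extends to $\tilde Y$. In particular there is a function $f$ with $\dv f+F$ effective and zero near $\xi$. By \eqref{round}, $f\in\Omega_k$. Near $\xi$ we have $\dv f=\sum a_jE_j$, so $v(f)=a$.
\end{proof}

\subsection{Approximation of the semigroup by its cone: Main theorem}
\begin{Def}
A real number $c$ is {\it admissible} for $(L,v)$ if there is $w\in\R^n$ such that $T\cap(w+(k-c)\Delta^\circ)\subset G_k$ for all non-negative integers $k>c$.
\end{Def}

If $c$ is admissible then so is any $c'>c$: replace $w$ by $w+(c'-c)x$ with $x\in\Delta$. Recall that $t=\lfloor N/(n+1)\rfloor$, that $\tau$ is given by \eqref{tau} with $e=N-n$, and that $C_n=O(n^6)$.

\begin{Th}[Main theorem]\label{main}
Let $d=[L,\dots,L]/p(L)$ and $\dim L=N+1>n+1$.

1) For every faithful valuation $v$, each of the numbers
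\[
\frac d\tau+C_n,\qquad (6n+2)\left\lceil\frac{d-1}{N-n}\right\rceil,\qquad d-n-2
\]
is admissible for $(L,v)$.

2) For all integers $N>n\ge1$ and $d>N-n$ there is a pair $(L,v)$ with these invariants for which every admissible number satisfies
\[
c\ \ge\ \frac{d-(N-n)-1}{t}-n\ \ge\ \frac dt-2n-2 .
\]
For $N=n+1$ the first inequality reads $c\ge d-n-2$.
\end{Th}
\begin{proof}
Let $\theta$ be a multiplier of degree $c=c(Y)$. Under our identifications it is an element of $\C(Y)$, so $w=v(\theta)\in T$. For $k>c$ we have $\theta\,\Omega_{k-c}\subset L^k$. By Proposition \ref{interior},
\[
T\cap\bigl(w+(k-c)\Delta^\circ\bigr)=w+\bigl(T\cap(k-c)\Delta^\circ\bigr)\subset G_k .
\]
So $c(Y)$ is admissible. It is bounded by the three numbers in 1), by Theorem \ref{multiplier}, by Theorem \ref{square} together with \eqref{r}, and by Proposition \ref{adj}. Part 2) is proved in Example \ref{sharp} below.
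\end{proof}

\begin{Rem}
The proof of part 1) does not use formula \eqref{KK}, and it implies this formula. Indeed, $G_k$ has $\dim L^k$ elements \cite{KK1}, and $\dim L^k\sim dk^n/n!$ by Hilbert's theorem. The numbers of points in the two outer sets of \eqref{sandwich}, divided by $k^n$, both tend to $V_n(\Delta)/\ind(L)$.
\end{Rem}

\subsection{Sharpness of the estimate}
\begin{Ex}\label{sharp}
Put $e=N-n$, so that $t=\lceil e/(n+1)\rceil$. Choose integers $a_0=t$ and $0\le a_1,\dots,a_n\le t$ with $a_0+\dots+a_n=e$, and put $l=d-e+t>t$. Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\Z^n$. Put $u_0=0$, $u_1=l\mathbf e_1$, $u_i=\mathbf e_i$ for $i\ge2$, and
\[
A=\{u_i+j\mathbf e_1\mid 0\le i\le n,\ 0\le j\le a_i\}.
\]
This set has $N+1$ points and contains $0,\mathbf e_1,\dots,\mathbf e_n$. Let $X=(\C^*)^n$, let $L$ be spanned by the monomials with exponents in $A$, and let $v$ be the exponent of the lexicographically smallest term. Then $T=\Z^n$, the set $G_k$ consists of the sums of $k$ elements of $A$, and $\Delta$ is the convex hull of $A$.

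The polytope $\Delta$ projects onto the standard $(n-1)$-simplex, and its fibers over the vertices have lengths $l+a_1,a_2,\dots,a_n$. So $n!V_n(\Delta)=l+e-t=d$, and $Y$ has degree $d$ by Kushnirenko's theorem.

Take $k=\lfloor(l-2)/t\rfloor\ge(d-e-1)/t$. The first coordinates of the points of $G_k$ lie in $l\Z+[0,kt]$, so none of them is congruent to $-1$ modulo $l$. Suppose that $c<k-n$. Then any set $w+(k-c)\Delta^\circ$ contains a translate of $n\Delta$, and hence a translate of the box $[0,l]\times[0,1]^{n-1}$. Such a box contains an integral point whose first coordinate is congruent to $-1$ modulo $l$. So $c$ is not admissible. Since $(e+1)/t\le n+2$, this proves part 2) of Theorem \ref{main}.
\end{Ex}

\begin{Rem}
The assumption $t\ge4$ is needed only to apply Hartshorne's theorem and the classification in Lemma \ref{scroll}. We expect that $\tau$ can be replaced by $t$ for $t=2,3$ as well, but we have not proved this.
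\end{Rem}

\section{Applications}\label{sec-appl}
\subsection{The number of solutions as the volume of a polytope}
The body $\Delta$ depends on infinitely many spaces $L^k$ and need not be a polytope. We show that one explicit power of $L$ determines the number of solutions. Let $P_k$ be the convex hull of $G_k$, and let $\nu>0$ be a number such that every translate of $\nu\Delta^\circ$ meets $T$. If $G_1$ is not contained in a hyperplane one can take $\nu=n+1$, because $n\Delta$ then contains a parallelepiped spanned by independent vectors of $T$.

\begin{Th}
Let $c$ be admissible for $(L,v)$ and put $\kappa=c+(n+1)\nu$. For every positive integer $k>\kappa$ the polytope $P_k\subset k\Delta$ contains a translate of $(k-\kappa)\Delta$. For every $k>nd\kappa$,
\[
[L,\dots,L]=p(L)\left\lceil\frac{n!\,V_n(P_k)}{k^n\,\ind(L)}\right\rceil .
\]
\end{Th}
\begin{proof}
Let $\Delta_0$ be the translate of $\Delta$ with center of mass at the origin. By a classical inequality of Minkowski, $-\Delta_0\subset n\Delta_0$. For some vector $w_k$ the set $G_k$ contains $T\cap(w_k+(k-c)\Delta_0^\circ)$.

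Let a linear function $\ell$ attain its maximum on $\Delta_0$ at a point $x$. The set $w_k+(k-c-\nu)x+\nu\Delta_0^\circ$ lies in $w_k+(k-c)\Delta_0^\circ$ and contains a point $y\in T$. So $y\in G_k$, and
\[
\ell(y-w_k)\ge(k-c-\nu)\ell(x)-n\nu\,\ell(x)=(k-\kappa)\ell(x).
\]
Since $\ell$ is arbitrary, $P_k\supset w_k+(k-\kappa)\Delta_0$. In particular $\kappa\ge0$. By \eqref{KK} the number $n!V_n(P_k)/(k^n\ind(L))$ lies between $(1-\kappa/k)^nd$ and $d$. For $k>nd\kappa$ it is therefore greater than $d-1$.
\end{proof}

\subsection{Sums of finite sets}
For a finite set $A\subset\Z^n$, let $k*A$ be the set of sums of $k$ of its elements. Applying Theorem \ref{main} to the span of the corresponding monomials gives the following.

\begin{Cor}
Let $A\subset\Z^n$ be a set of $N+1>n+1$ points whose differences generate $\Z^n$, and let $\Delta$ be its convex hull. Put $c=n!V_n(\Delta)/\tau+C_n$. Then there is a vector $w$ such that, for every $k>c$, the set $k*A$ contains all integral points of $w+(k-c)\Delta^\circ$.
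\end{Cor}

By Example \ref{sharp}, if $\tau=t$ then this value of $c$ is optimal up to the additive term $C_n+2n+2$, for every possible number of points and every possible volume.

\end{document}
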